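\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[Magnetic billiards and residues]
{A residue proof of algebraic non-integrability of magnetic billiards
on the Sphere and Hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bialy and Mironov proved that if a magnetic billiard on the sphere or the
hyperbolic plane has an integral polynomial in velocities, then two parallel
curves of its boundary are nonsingular algebraic curves in $\C^3$. We give a
short self-contained proof, which shows more: the table is a round disc,
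whatever the nonzero magnitude of the field. The proof compares two Fourier
coefficients in the reflection law and then computes one residue.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Sigma$ be the sphere or the hyperbolic plane, of curvature $K=\pm1$, and
let $\Omega\subset\Sigma$ be a bounded domain whose boundary $\gamma$ is a
regular simple closed curve of class $C^1$. In a constant magnetic field
$\beta\ne0$, a particle of unit speed travels in $\Omega$ along curves of
geodesic curvature $\beta$ and is reflected elastically at $\gamma$. The subject
of this paper is the first integrals of this magnetic billiard.

The model goes back to Robnik and Berry \cite{RB}. For ordinary billiards on
$\Sigma$, the study of polynomial integrals was begun by Bolotin \cite{Bo} and
completed by Glutsyuk \cite{G}, who built on work of Bialy and Mironov. For
magnetic billiards, Bialy and Mironov showed that a polynomial integral forces
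two parallel curves of $\gamma$ to be nonsingular algebraic curves, first in the
plane \cite{BM1} and then on $\Sigma$ \cite{BM2}. They deduced that a
non-circular table is integrable for at most finitely many $\beta$. The journal
version \cite{BM3} of \cite{BM2} passes through a dual system, the outer
magnetic billiard. Strong fields in the plane were treated in \cite{BMS}, and in
that setting Bhandari \cite{Bh} has recently removed the exceptional values of
$\beta$.

We work with the notion of integral used in \cite{BM2}.

\begin{definition}\label{def}
A polynomial integral of degree at most $n$ is a continuous function $\Phi(x,v)$
on the unit tangent bundle $T_1\overline\Omega$ such that:
\begin{enumerate}
\item for every $x$ it is a polynomial of degree at most $n$ in $v$, that is, a
trigonometric polynomial of degree at most $n$ on the unit circle
$S_x\subset T_x\Sigma$;
\item it is constant along arcs of trajectories lying in $\Omega$;
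\item for $x\in\gamma$ it does not change when $v$ is reflected in $T_x\gamma$.
\end{enumerate}
\end{definition}

The main theorem of \cite{BM2} is recalled below as Theorem \ref{main}. It is
an immediate consequence of the following stronger statement, which turns out to
be easier to prove.

\begin{theorem}\label{disc}
If for some $\beta\neq0$ the magnetic billiard in $\Omega$ has a non-constant
polynomial integral, then $\Omega$ is a geodesic disc.
\end{theorem}

Thus there are no exceptional values of $\beta$. Convexity is not required, nor
is any inequality between $\beta$ and the curvature of $\gamma$. In particular
the theorem covers the hyperbolic plane with $0<\beta\le1$, a case raised in
\cite[Remark 1.1]{BM2}.

Several ideas of the proof have earlier sources. Writing the integral as a
polynomial in the Larmor center is due to Bialy and Mironov \cite{BM1,BM2}; we
justify it differently, by interpolation. The holomorphic differential attached
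to the top Fourier coefficient of an integral is a classical tool of Birkhoff
and Kolokoltsov \cite{K}. The closest work is \cite{Bh}. There the two highest
coefficients of the reflection law are continued to the normalization of the
boundary curve, and the top one is shown to be a pure power. Our proof has the
same outline. (For a related use of the extreme coefficients in ordinary
billiards, see \cite[\S4.4.1]{I}.) However, the planar argument of \cite{Bh}
takes the nonsingularity theorem of \cite{BMS} as an input, and it locates the
roots of the top coefficient by a winding number count. We need neither step.
The new point is that on $\Sigma$ the second coefficient gives a formula for the
logarithmic derivative of a single function $G$, and a residue shows that $G$
has no poles.

This replaces the third order expansion, the Hessian identity, Noether's theorem
and the curvature inequalities of \cite{BM2}, and it treats both geometries at
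once. No result of the papers above is used. We rely on two textbook facts
\cite{Gr}: the normalization of an irreducible projective plane curve is a
compact connected Riemann surface, and a non-constant meromorphic function on
such a surface takes every value in $\C\cup\{\infty\}$.

Throughout, we put
$$
\langle x,y\rangle=K(x_1y_1+x_2y_2)+x_3y_3,\qquad
\Sigma=\{x\in\R^3:\langle x,x\rangle=1\},
$$
with $x_3>0$ if $K=-1$. The metric is $K\langle dx,dx\rangle$. We orient
$\Sigma$ by the stereographic coordinate $z=(x_1+ix_2)/(x_3+1)$ and write $J$
for the rotation of tangent vectors by $\pi/2$. Polynomials may have complex
coefficients.

\section{\bf Larmor centers and parallel curves}

Along a trajectory the covariant derivative of $v=\dot x$ is $\beta Jv$. Hence
the derivative of $Jv$ in $\R^3$ has tangential part $-\beta v$, and its normal
part is $-\langle Jv,v\rangle x=0$. So the vector
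$$
M(x,v)=\beta x+Jv
$$
is constant along trajectories. It satisfies
\begin{equation}\label{M}
\langle M,x\rangle=\beta,\qquad \langle M,M\rangle=\beta^2+K.
\end{equation}
When the trajectory is a circle, $M$ is proportional to its center, the Larmor
center.

\begin{theorem}\label{poly}
For every polynomial integral $\Phi$ there is a polynomial $F$ in three
variables such that $\Phi=F\circ M$ on $T_1\overline\Omega$.
\end{theorem}

The proof is given in Section \ref{interpolation}.

\subsection{The theorem of Bialy and Mironov, and an example}
Suppose here that $\beta=\cot r$ with $0<r<\pi/2$ if $K=1$, and that
$\beta=\coth r$ with $r>0$ if $K=-1$. Orient $\gamma$ so that $\Omega$ is on its
left, and parametrize it by arc length. Let
$\gamma_{\pm r}=\exp_\gamma(\pm rJ\dot\gamma)$ be the parallel curves, and let
$\hat\gamma_{\pm r}$ be their Zariski closures in $\C^3$.

\begin{theorem}[\cite{BM2}]\label{main}
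Let $\Omega$ be convex, with smooth boundary of curvature $k>\beta$. If the
magnetic billiard has a non-constant polynomial integral, then
$\hat\gamma_{+r}$ and $\hat\gamma_{-r}$ are nonsingular algebraic curves in
$\C^3$.
\end{theorem}

\begin{proof}
By Theorem \ref{disc}, $\gamma$ is a circle, and we may place its center at
$(0,0,1)$. Its radius $\rho$ is less than $r$ because $k>\beta$. The curves
$\gamma_{\pm r}$ are the concentric circles of radii $r\mp\rho\in(0,2r)$. So
each $\hat\gamma_{\pm r}$ has the form
$\{x_3=h,\ x_1^2+x_2^2=K(1-h^2)\}$ with $h^2\ne1$, which is a nonsingular conic.
\end{proof}

\noindent{\bf Example.} A disc with center $p$ does have a non-constant
integral, namely $\langle M(x,v),p\rangle$. Indeed, at a boundary point $x$ the
vector $p$ is a linear combination of $x$ and the normal to $\gamma$, so
$\langle Jv,p\rangle$ depends only on the tangential component of $v$.

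\section{\bf Isotropic coordinates}

Away from the points $(0,0,\pm1)$ we use on $\Sigma$ the two functions
$$
z=\frac{x_1+ix_2}{x_3+1},\qquad w=\frac{x_1+ix_2}{x_3-1}=-\frac K{\bar z}.
$$
They are finite and $z\ne w$. The first is a holomorphic coordinate and the
second an antiholomorphic one. Vectors of $\C^3$ will be written in the linear
coordinates
$$
(\xi_0,\xi_1,\xi_2)=\bigl(K(x_1-ix_2),\,-x_3,\,-x_1-ix_2\bigr),
$$
in which the quadratic form $\langle\cdot,\cdot\rangle$ becomes
$\xi_1^2-\xi_0\xi_2$. Put $e(t)=(1,t,t^2)$. Since $z-w=2K/(x_1-ix_2)$, a point
of $\Sigma$ is
\begin{equation}\label{x}
x=\frac{(2,\ z+w,\ 2zw)}{z-w}
 =\frac{2e(z)}{z-w}-e'(z)=\frac{2e(w)}{z-w}+e'(w).
\end{equation}
Differentiating the second expression in $w$ and the third in $z$, we get
\begin{equation}\label{dx}
dx=\frac{2}{(z-w)^2}\bigl(e(z)\,dw-e(w)\,dz\bigr).
\end{equation}

To a polynomial $q(t)=c_0+c_1t+c_2t^2$ we attach the linear form
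$L_q=c_0\xi_0+c_1\xi_1+c_2\xi_2$, so that $L_q(e(t))=q(t)$. Expanding the square
with the help of \eqref{x} gives
\begin{equation}\label{L}
L_q(x)^2=\frac{4q(z)q(w)}{(z-w)^2}+c_1^2-4c_0c_2 .
\end{equation}

Now let $\Phi$ be a non-constant polynomial integral. Choose $F$ in Theorem
\ref{poly} of the least possible degree $N$; then $N\geq1$. Let
$F_N,F_{N-1},\dots$ be its homogeneous components, and set
$$
P(t)=F_N(e(t)),\qquad Q(t)=F_{N-1}(e(t)).
$$
We have $\deg P\le2N$, and $P\not\equiv0$. For otherwise $F_N$ would vanish on
the cone $\xi_1^2=\xi_0\xi_2$ and so be divisible by $\xi_1^2-\xi_0\xi_2$. By
\eqref{M}, replacing this factor by $\beta^2+K$ would lower the degree of $F$
without changing $F\circ M$. Finally, put
\begin{equation}\label{G}
G=\frac{P(z)P(w)}{(z-w)^{2N}},\qquad \omega=\frac{Q(t)}{P(t)}\,dt .
\end{equation}

\section{\bf Proof of Theorem \ref{disc}}

Let $\gamma^\circ$ be obtained from $\gamma$ by deleting the points $(0,0,\pm1)$
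and the finitely many points where $P(z)P(w)=0$. We need two facts about it,
which are proved in Section \ref{boundary}.

\begin{proposition}\label{equations}
Along $\gamma^\circ$ one has
\begin{align}
\frac{(dz)^N}{P(z)}&=\frac{(dw)^N}{P(w)},\label{first}\\
\beta\,\frac{dG}{G}&=z^*\omega-w^*\omega.\label{second}
\end{align}
\end{proposition}

\begin{proposition}\label{algebraic}
Every arc of $\gamma^\circ$ has a subarc on which some nonzero polynomial in
$(z,w)$ vanishes.
\end{proposition}

The key step is to solve these two equations on a compact Riemann surface.

\begin{lemma}\label{residue}
Let $\beta\ne0$ and $N\ge1$. Let $P\not\equiv0$ be a polynomial of degree at
most $2N$, and let $\omega$ be a rational $1$-form. Suppose that $z\not\equiv w$
are non-constant meromorphic functions on a compact connected Riemann surface
$X$ which satisfy \eqref{first} and \eqref{second}, with $G$ as in \eqref{G}.
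Then $G$ is constant, and $P=q^N$ for a polynomial $q$ of degree at most $2$.
\end{lemma}

\begin{proof}
We count $\infty$ as a root of $P$ of multiplicity $2N-\deg P$, so that $P$ has
$2N$ roots. Let $h(t)=(at+b)/(ct+d)$ with $ad-bc=1$. Replacing
$$
z,\quad w,\quad P(t),\quad\omega\qquad\text{by}\qquad
h^{-1}(z),\quad h^{-1}(w),\quad (ct+d)^{2N}P(h(t)),\quad h^*\omega
$$
preserves $G$, both equations and the multiplicities of the roots. So at any
given point $o\in X$ we may assume that $z$ and $w$ are finite and that
$z(o)=0$. Let $\mu\ge0$ be the multiplicity of $z(o)$ as a root of $P$.

Case 1: $z(o)\ne w(o)$. Then $G$ is finite at $o$, and it vanishes there if
$\mu>0$.

Case 2: $z(o)=w(o)$. Let $m,l\ge1$ be the orders of $z,w$ at $o$. Write
$P(t)=\kappa t^\mu+\cdots$ and, in a local parameter, $z=\alpha u^m+\cdots$.
Then
$$
\frac{(dz)^N}{P(z)}
=\kappa^{-1}m^N\alpha^{N-\mu}\,u^{m(N-\mu)-N}\,(1+O(u))\,(du)^N,
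$$
and similarly for $w$. Therefore \eqref{first} gives $m=l$: compare the
exponents if $\mu\ne N$, and the leading coefficients if $\mu=N$. Taking
residues in \eqref{second}, we obtain
$$
\beta\,\ord_oG=(m-l)\res_0\omega=0 .
$$
So $G$ is finite at $o$. Moreover, $\ord_oG=0$ means that
$$
2\mu m=2N\ord_o(z-w)\ge2Nm,
$$
whence $\mu\ge N$.

Thus $G$ has no poles, and is a nonzero constant. Every root of $P$ equals
$z(o)$ for some $o\in X$. Since $G(o)\ne0$, this point falls under Case 2, so
the root has multiplicity at least $N$. Hence $P$ has two roots of multiplicity
$N$ or one root of multiplicity $2N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
Take any arc of $\gamma^\circ$. By Proposition \ref{algebraic} we can choose a
nonzero polynomial $H(z,w)$ of least degree among those vanishing on some subarc
$\delta$ of it. By minimality $H$ is irreducible, since one factor of a product
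would vanish on a smaller subarc. Minimality also shows that the gradient of $H$
is not identically zero on $\delta$. After shrinking, $\delta$ lies in the
smooth part of the curve $\{H=0\}$.

Let $X$ be the normalization of the projective closure of this curve. The
functions $z,w$ are meromorphic on $X$. They are non-constant and distinct,
because this is so on $\delta$. Divided by $(dz)^N$ and $dz$ respectively,
\eqref{first} and \eqref{second} are equalities of meromorphic functions on $X$.
They hold on $\delta$, hence everywhere.

By Lemma \ref{residue}, $P=q^N$ and $q(z)q(w)/(z-w)^2$ is constant. By
\eqref{L}, the nonzero linear form $L_q$ is constant on $\delta$. Up to a
constant factor, $q$ is determined by $P$ and does not depend on the arc. So the
derivative of $L_q$ along $\gamma$ vanishes on a dense set, and by continuity
$L_q$ is constant on $\gamma$. Taking its real or imaginary part, we see that
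$\gamma$ lies in a plane of $\R^3$. A plane section of $\Sigma$ which contains a
simple closed curve is a geodesic circle.
\end{proof}

\section{\bf The two highest harmonics at the boundary}\label{boundary}

In this section a dot is the derivative with respect to the arc length of
$\gamma^\circ$. Neither $\dot z$ nor $\dot w$ vanishes.

\begin{proof}[Proof of Proposition \ref{equations}]
Let $v$ be the vector $\dot\gamma$ rotated by an angle $\theta$, and put
$\lambda=e^{i\theta}$. Then $dz(Jv)=i\lambda\dot z$ and
$dw(Jv)=-i\lambda^{-1}\dot w$. By \eqref{dx},
$$
\Phi(x,v)=F\bigl(\beta x+\lambda^{-1}c\dot w\,e(z)+\lambda c\dot z\,e(w)\bigr),
\qquad c=\frac{-2i}{(z-w)^2}.
$$
The reflection law says that this Laurent polynomial is invariant under
$\lambda\mapsto\lambda^{-1}$. Equating the coefficients of $\lambda^{-N}$ and
$\lambda^{N}$ gives
\begin{equation}\label{top}
(c\dot w)^NP(z)=(c\dot z)^NP(w),
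\end{equation}
which is \eqref{first}.

The coefficient of $\lambda^{-(N-1)}$ is
$(c\dot w)^{N-1}\bigl(\beta\,dF_N|_{e(z)}(x)+Q(z)\bigr)$. That of
$\lambda^{N-1}$ is $(c\dot z)^{N-1}\bigl(\beta\,dF_N|_{e(w)}(x)+Q(w)\bigr)$.
By Euler's formula and the chain rule, $dF_N|_{e(t)}$ takes the value $NP(t)$ on
$e(t)$ and the value $P'(t)$ on $e'(t)$. So, by \eqref{x}, the equality of these
two coefficients reads
\begin{equation}\label{next}
(c\dot w)^{N-1}P(z)\,A=(c\dot z)^{N-1}P(w)\,B,
\end{equation}
where
$$
A=\frac{2N\beta}{z-w}+\frac{Q(z)-\beta P'(z)}{P(z)},\qquad
B=\frac{2N\beta}{z-w}+\frac{Q(w)+\beta P'(w)}{P(w)}.
$$
Dividing \eqref{next} by \eqref{top}, we get
\begin{equation}\label{AB}
A\dot z=B\dot w .
\end{equation}
This is \eqref{second}, because
$A\,dz-B\,dw=-\beta\,dG/G+z^*\omega-w^*\omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{algebraic}]
Suppose that an arc $\delta$ has no such subarc. Eliminating $\dot z/\dot w$
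from \eqref{top} and \eqref{AB} gives
$$
A^NP(z)=B^NP(w)
$$
on $\delta$. By our assumption this must be an identity of rational functions of
two independent variables $z,w$. Both $A$ and $B$ have the polar part
$2N\beta/(z-w)$ along the diagonal; in particular they are not zero. Fixing a
generic $w$, we see that $P$ is the $N$-th power of a rational function, so
$P=q^N$ with $\deg q\le2$. Then $Aq(z)/(Bq(w))$ is a constant root of unity, and
letting $w\to z$ shows that it equals $1$.

By our assumption again, $A\ne0$ on a dense subset of $\delta$. So \eqref{AB}
gives $q(z)\dot w=q(w)\dot z$ on $\delta$. By \eqref{dx}, $L_q(x)$ equals a
constant $C$ on $\delta$. Thus the nonzero polynomial
$2c_0+c_1(z+w)+2c_2zw-C(z-w)$ vanishes on $\delta$, a contradiction.
\end{proof}

\section{\bf Proof of Theorem \ref{poly}}\label{interpolation}

Let $\Phi$ have degree at most $n$. We interpolate it on $n+1$ circles $S_p$,
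and then count zeros on the others.

\begin{proof}
For $p\in\Sigma$ put $\ell_p(y)=\langle y,p\rangle-\beta$. By \eqref{M}, if the
trajectory of $(x,v)$ passes through $p$, then $\ell_p(M(x,v))=0$. Let
$D\subset\Omega$ be a sufficiently small open geodesic disc. For distinct
$x,p\in D$ the following holds.

\smallskip
(a) \emph{On $S_x$ the function $\ell_p\circ M$ is a trigonometric polynomial of
degree one with two distinct zeros.} Indeed, let $d$ be the distance from $x$ to
$p$, and let $\theta$ be the angle between $Jv$ and the direction to $p$. For
$K=1$ and $K=-1$ respectively, the function equals
$$
\sin d\,\bigl(\cos\theta-\beta\tan(d/2)\bigr),\qquad
-\sinh d\,\bigl(\cos\theta-\beta\tanh(d/2)\bigr),
$$
and $d$ is small.

(b) \emph{If $\ell_p(M(x,v))=0$, then the trajectory of $(x,v)$ reaches $p$, in
positive or negative time, without leaving $D$.} Indeed, the trajectory runs
with unit speed along the plane section
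$\{y\in\Sigma:\langle M(x,v),y\rangle=\beta\}$, which contains $p$. This section
meets $D$ in a connected set, since stereographic projection turns $D$ into a
round disc and the section into a circle or a line (intersected with the unit
disc if $K=-1$).

\smallskip
For $j=0,\dots,n+1$ we construct distinct points $p_1,\dots,p_j\in D$ and a
polynomial $F^{(j)}$ of degree at most $n$ such that
$\Psi_j=\Phi-F^{(j)}\circ M$ vanishes on $S_{p_1},\dots,S_{p_j}$. We start with
$F^{(0)}=0$.

Suppose that this is done for some $j$, and put
$\Pi=\ell_{p_1}\cdots\ell_{p_j}$. Call a point of
$D\setminus\{p_1,\dots,p_j\}$ generic if it lies on no trajectory through two of
the $p_i$. By (a) there are finitely many such trajectories, so generic points
are dense in $D$. For generic $x$, by (a) and (b), the restriction of
$\Pi\circ M$ to $S_x$ has degree $j$ and $2j$ distinct zeros. Since $\Psi_j$ is
constant along arcs of trajectories in $D$, (b) shows that
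\begin{equation}\label{zeros}
\Psi_j\ \text{ vanishes at these $2j$ points of }S_x .
\end{equation}

If $j\le n$, take for $p_{j+1}$ any generic point. Viewing trigonometric
polynomials as Laurent polynomials in $e^{i\theta}$, we conclude from
\eqref{zeros} that $\Psi_j/(\Pi\circ M)$ is a trigonometric polynomial of degree
at most $n-j$ on $S_{p_{j+1}}$. On this circle $v$ is an affine function of $M$.
So the quotient equals $R\circ M$ for a polynomial $R$ of degree at most $n-j$,
and we put $F^{(j+1)}=F^{(j)}+\Pi R$.

For $j=n+1$ and generic $x$, \eqref{zeros} gives $2n+2$ zeros of a trigonometric
polynomial of degree at most $n$. Hence $\Psi_{n+1}$ vanishes on $S_x$, and by
continuity $\Phi=F^{(n+1)}\circ M$ on $T_1D$.

Every point of $\Omega$ lies in such a disc, so $\Phi$ is real-analytic on the
connected manifold $T_1\Omega$. The identity obtained over one disc therefore
holds on $T_1\Omega$, and by continuity on $T_1\overline\Omega$.
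\end{proof}

\begin{thebibliography}{99}

\bibitem{Bh} D. Bhandari, Polynomial rigidity of strong-field magnetic
billiards, arXiv:2609.18937 (2026).

\bibitem{BM1} M. Bialy, A. E. Mironov, Algebraic non-integrability of magnetic
billiards, \emph{J. Phys. A} 49 (2016), 455101.

\bibitem{BM2} M. Bialy, A. E. Mironov, Algebraic non-integrability of magnetic
billiards on the Sphere and Hyperbolic plane, arXiv:1802.06582 (2018).

\bibitem{BM3} M. Bialy, A. E. Mironov, Polynomial non-integrability of magnetic
billiards on the sphere and the hyperbolic plane, \emph{Russian Math. Surveys}
74 (2019), 187--209.

\bibitem{BMS} M. Bialy, A. E. Mironov, L. Shalom, Magnetic billiards:
non-integrability for strong magnetic field; Gutkin type examples,
\emph{J. Geom. Phys.} 154 (2020), 103716.

\bibitem{Bo} S. V. Bolotin, Integrable billiards on surfaces of constant
curvature, \emph{Math. Notes} 51 (1992), 117--123.

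\bibitem{G} A. Glutsyuk, On polynomially integrable Birkhoff billiards on
surfaces of constant curvature, \emph{J. Eur. Math. Soc.} 23 (2021), 995--1049.

\bibitem{Gr} P. Griffiths, \emph{Introduction to Algebraic Curves}, Amer. Math.
Soc., 1989.

\bibitem{K} V. N. Kolokoltsov, Geodesic flows on two-dimensional manifolds with
an additional first integral that is polynomial in the velocities,
\emph{Math. USSR-Izv.} 21 (1983), 291--306.

\bibitem{RB} M. Robnik, M. V. Berry, Classical billiards in magnetic fields,
\emph{J. Phys. A} 18 (1985), 1361--1378.

\bibitem{I} \emph{Ivrii's conjecture and the two-term Weyl law in the plane},
preprint, arXiv:2612.30032 (2026).

\end{thebibliography}

\end{document}
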